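\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\hb}{\mathcal{H}(b)}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\conj}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[Kernel estimates and boundary limits]{Kernel estimates and boundary
limits along arbitrary sets in de Branges-Rovnyak and model spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
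Luo and Malman characterized the symbols $b$ for which the derivatives of all
functions in $\hb$ have limits in a given tangential approach region. We
strengthen their criterion to a two-sided estimate for the norms of the
derivative functionals, valid at every point of the disk, with constants
independent of $b$. The estimate holds for all real orders $s>-1$, and also in
the model spaces $K^p_b$, $1<p<\infty$. It yields criteria for weak and norm
convergence along arbitrary sets. For $p=1$ we show that the criterion becomes
exponential. We also settle a problem of Luo and Malman: convergence of $b'$
does not imply norm convergence of the kernels in any tangential approach
region, but the corresponding property of all divisors of $b$ is equivalent to it.
\end{abstract}

\maketitle
\tableofcontents

\section{Background}

\subsection{Boundary values in de Branges-Rovnyak spaces.}

Let $\D$ be the unit disk and $\sigma$ the normalized Lebesgue measure on
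$\T=\partial\D$. Throughout, $b\not\equiv0$ is analytic in $\D$ and $|b|\le1$.
The de Branges-Rovnyak space $\hb$ is the Hilbert space with reproducing kernel
\[ k^b_z(w)=\frac{1-\conj{b(z)}b(w)}{1-\bar zw}, \]
and $\dbar_z^mk^b_z$ represents the functional $f\mapsto f^{(m)}(z)$. We refer
to \cite{Sa} for its basic theory. Up to a unimodular constant,
\[ b(w)=\prod_n\frac{|a_n|}{a_n}\frac{a_n-w}{1-\conj{a_n}w}\,
\exp\Big(-\int_\T\frac{\zeta+w}{\zeta-w}\,d\mu(\zeta)\Big), \]
where $d\mu=d\nu-\log|b|\,d\sigma$, the measure $\nu\ge0$ is singular, and a
zero at the origin contributes the factor $w$. These data are recorded by a
finite measure $M$ on $\cD$ and its potentials:
\[ M=\sum_n(1-|a_n|^2)\delta_{a_n}+\mu,\qquad
I_\gamma(z)=\int_{\cD}\frac{dM(a)}{|1-\bar az|^\gamma},\quad z\in\cD. \]

The derivatives of order $m$ of all functions in $\hb$ have radial limits at
$1$ exactly when $I_{2m+2}(1)<\infty$. This is due to Ahern and Clark
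\cite{AC70} for inner $b$, and to Fricain and Mashreghi \cite{FM1,FM2} in
general. For inner $b$ one also has the model spaces
$K^p_b=H^p\cap b\conj{H^p_0}$, with $K^2_b=\hb$. Cohn \cite{Co} obtained the
radial theorem for $1<p<\infty$, with the exponent $2m+2$ replaced by
$(m+1)p/(p-1)$.

\subsection{General approach regions. Work of Luo-Malman.}

An \emph{approach region} in the sense of \cite{LM} is a simply connected
domain $\Omega\subset\D$ with $\conj\Omega\cap\T=\{1\}$ which, near $1$, is
star-shaped with respect to $1$. The following result is
\cite[Theorems A and B, Lemma 4.3]{LM}. The case of inner $b$ and $m=0$ had
been proved by Duan, Li and Mashreghi \cite{DLM}.

\begin{thm}[\textbf{Luo-Malman}]\label{T:LM}
For an approach region $\Omega$ and an integer $m\ge0$, the following are
equivalent.
\begin{enumerate}[(i)]
\item The kernels $\dbar_z^mk^b_z$, $z\in\Omega$, are bounded in $\hb$.
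\item For each $f\in\hb$, $f^{(m)}(z)$ converges as $z\to1$ in $\Omega$.
\item $I_{2m+2}$ is bounded on $\Omega$.
\end{enumerate}
In that case, the kernels converge in norm as $z\to1$ in $\Omega$ if and only
if $I_{2m+2}(z)\to I_{2m+2}(1)$.
\end{thm}

Luo and Malman also proved that if $k^b_z$ converges in norm in $\Omega$, then
$b$ has a unimodular limit and $b'$ has a limit in $\Omega$. They left open
whether the converse holds in any region essentially larger than a Stolz angle,
and asked whether the existence of these two limits can be characterized
through the kernels.

\subsection{Estimates for the kernels.}

Theorem \ref{T:LM} says that two quantities are bounded simultaneously, but it
does not compare their sizes. For $m=0$ the comparison is elementary (see
\eqref{E:mod} below), and Hartmann and Ross \cite{HR} used it to study growth in
$K^2_b$. For $L^p$-norms and derivatives, there are two-sided estimates of
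Aleksandrov \cite{Al} for kernels of one-component inner functions, and
estimates in terms of level sets of $b$ by Baranov, Fricain and Mashreghi
\cite{BFM}. Our main result determines the size of the derivative functionals
for every symbol.

\section{Main results}

\subsection{A pointwise estimate for general symbol and order.}

For real $s>-1$ put $\alpha=s+1$ and
\[ R^s_zf=\sum_{n\ge0}\binom{n+s}{n}\hat f(n)z^n
=\int_\T f\,\conj{g_z}\,d\sigma,\qquad g_z(w)=(1-\bar zw)^{-\alpha}. \]
This is the usual fractional derivative of order $s$. For an integer $m\ge0$ it
equals $(z^mf(z))^{(m)}/m!$. In Theorems \ref{T:A} and \ref{T:B}, either
\begin{itemize}
\item $X=\hb$ and $q=2$, or
\item $b$ is inner, $X=K^p_b$ with $1<p<\infty$, and $q=p/(p-1)$.
\end{itemize}
We set $\gamma=q(s+1)$ and
\[ \Phi_\gamma(z)=\begin{cases}
\min\big\{(1-|z|)^{1-\gamma},\ I_\gamma(z)+I_2(z)^{\gamma-1}\big\},
&\gamma\ge2,\\[2mm]
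\displaystyle\int_0^1\frac{1-|b(rz)|^2}{(1-r|z|)^\gamma}\,dr,&0<\gamma<2.
\end{cases} \]

\begin{mainthm}\label{T:A}
For all $s>-1$ and $z\in\D$ we have
\[ \|R^s_z\|_{X^*}^q\asymp\Phi_\gamma(z), \]
with constants depending only on $s$ and $q$. In particular, for every integer
$m\ge0$, with constants depending only on $m$,
\begin{equation}\label{E:main}
1-|b(0)|^2+\|\dbar_z^mk^b_z\|_b^2\asymp
\min\Big\{\frac1{(1-|z|)^{2m+1}},\ I_{2m+2}(z)+I_2(z)^{2m+1}\Big\}.
\end{equation}
\end{mainthm}

For $m\ge1$ no term in \eqref{E:main} can be dropped. The symbol $b(w)=w$ shows
the need for $1-|b(0)|^2$. For $b(w)=w^N$ we have $I_\gamma\equiv N$, so the
nonlinear term $I_2^{2m+1}$ dominates for $z$ near $\T$. For a single Blaschke
factor with $1-|a|$ and $1-|z|$ much smaller than $|1-\bar az|$, the term
$I_{2m+2}$ dominates.

\subsection{Boundary limits along arbitrary sets.}

From now on $E$ is any subset of $\D$ with $1\in\conj E$. The symbols $\lim_E$
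and $\limsup_E$, and the words ``along $E$'', refer to $z\to1$, $z\in E$.

\begin{mainthm}\label{T:B}
Let $\gamma=q(s+1)\ge1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\limsup_E\|R^s_z\|_{X^*}<\infty$.
\item $\lim_ER^s_zf$ exists for each $f\in X$.
\item $\limsup_EI_\gamma(z)<\infty$.
\end{enumerate}
Moreover, $R^s_z$ converges in the norm of $X^*$ along $E$ if and only if
\begin{equation}\label{E:UI}
\lim\nolimits_EI_\gamma(z)=I_\gamma(1)<\infty.
\end{equation}
If $s=m$ is an integer, $R^m_z$ may be replaced throughout by
$f\mapsto f^{(m)}(z)$.
\end{mainthm}

Theorem \ref{T:LM} is the case $X=\hb$, $s=m$, $E=\Omega$. The range
$\gamma\ge1$ is the whole non-trivial range: for $\gamma<1$ we have
$g_z\to g_1$ in $H^q$, so the functionals converge in norm for every $b$.

\subsection{The endpoint $p=1$.}

As $p\to1$ the exponent $\gamma$ tends to infinity. At the endpoint, finiteness
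of all the potentials is not enough.

\begin{mainthm}\label{T:C}
Let $b$ be inner and $s>-1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\limsup_E\|R^s_z\|_{(K^1_b)^*}<\infty$.
\item $\lim_ER^s_zf$ exists for each $f\in K^1_b$.
\item For some $c>0$,
\[ \limsup\nolimits_E\int_{\cD}
\exp\Big(\frac c{|1-\bar az|^{s+1}}\Big)\,dM(a)<\infty. \]
\end{enumerate}
If $s=m$ is an integer, $R^m_z$ may be replaced by $f\mapsto f^{(m)}(z)$.
\end{mainthm}

We have not found this criterion in the literature even for $s=0$ and
$E=(0,1)$. Point evaluations on $K^1$-spaces are related to bounded symbols of
rank-one truncated Toeplitz operators. For that problem see \cite{BCFMT} and
the recent papers \cite{Lo,Ma}, which characterize the model spaces on which
every bounded truncated Toeplitz operator has a bounded symbol. We do not
obtain a two-sided pointwise estimate for $p=1$, and we do not treat $p=\infty$.

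\subsection{The Carath\'eodory-Julia problem: the correct converse and a
counterexample.}

A \emph{divisor} of $b$ is a function $b_1$ such that $b_1$ and $b/b_1$ both
lie in the closed unit ball of $H^\infty$. We call $b_1$ \emph{$\ell$-regular
along $E$} if $b_1,b_1',\dots,b_1^{(\ell)}$ have finite limits along $E$ and the
limit of $b_1$ is unimodular.

\begin{mainthm}\label{T:D}
Let $\ell\ge1$ be an integer. Every divisor of $b$ is $\ell$-regular along $E$
if and only if \eqref{E:UI} holds with $\gamma=\ell+1$. In particular,
$\dbar_z^mk^b_z$ converges in norm along $E$ if and only if every divisor of $b$
is $(2m+1)$-regular along $E$.
\end{mainthm}

This extends \cite[Theorem D]{LM} to all orders and supplies a converse. The
idea of testing all divisors goes back to Frostman \cite{Fr}, Cargo \cite{Ca}
and Ahern-Clark \cite{AC71}; see Leung-Linden \cite{LL} for limits along arcs.
The next result shows that testing $b$ alone is not enough.

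\begin{mainthm}\label{T:E}
Suppose that $\conj E\cap\T=\{1\}$ and $\liminf_E(1-|z|)/|1-z|=0$. Then there
are outer functions $b,b^*,\tilde b:\D\to\D$ with the following properties.
\begin{enumerate}[(i)]
\item $b,b^*\in C^1(\cD)$ and $|b(1)|=|b^*(1)|=1$.
\item The kernels $k^b_z$, $z\in E$, are bounded but do not converge in norm
along $E$. The kernels $k^{b^*}_z$ are unbounded along $E$.
\item $\mathcal H(\tilde b)=\hb$ with equivalent norms, but $\tilde b'$ has no
limit along $E$.
\end{enumerate}
\end{mainthm}

Thus the converse of \cite[Theorem D]{LM} fails in every approach region which
is not contained in a Stolz angle near $1$. By (iii), in such a region
$1$-regularity cannot be characterized by any property of the kernels which
survives an equivalent renorming of the space, such as boundedness, weak
convergence or norm convergence.

\section{Proof of Theorem A}

Instead of differentiating the kernel, we express the norm of $R^s_z$ as the
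value of an extremal problem for functions $u$ with $1-u$ divisible by $b$. The
lower bound comes from Jensen's inequality applied to $1-u^n$, followed by a
localization. The upper bound uses powers of $1-\conj{b(z)}b$, a device taken
from \cite{BFM}. Zeros, singular factor and outer factor are handled together.
All constants in this section depend only on $s$, $q$ and explicitly named
integers.

\subsection{An extremal problem.}

For $g\in H^q$ define
\[ \N_b(g)=\inf_{h\in H^q}
\Big(\int_\T\big(|g-bh|^q+(1-|b|^2)|h|^q\big)\,d\sigma\Big)^{1/q}. \]
This is a seminorm. Directly from the definition, for $\chi\in H^\infty$ and any
divisor $b_1$ of $b$,
\begin{equation}\label{E:Nprop}
\N_b(g)\le\|g\|_q,\qquad \N_b(\chi g)\le\|\chi\|_\infty\N_b(g),\qquad
\N_{b_1}(g)\le\N_b(g).
\end{equation}

The norm of $f\mapsto\int f\bar g\,d\sigma$ on $X$ is comparable to $\N_b(g)$.
Indeed, for $q=2$ the integral in the definition equals
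$\|g\|_2^2-2\Re\langle T_{\bar b}g,h\rangle+\|h\|_2^2$, where $T$ denotes a
Toeplitz operator. Hence
\begin{equation}\label{E:N2}
\N_b(g)^2=\|g\|_2^2-\|T_{\bar b}g\|_2^2=\|(I-T_bT_{\bar b})g\|_b^2,
\end{equation}
and $(I-T_bT_{\bar b})g$ represents the functional on $\hb$. For inner $b$,
$\N_b(g)$ is the distance from $g$ to $bH^q$, whose annihilator in $H^p$ is
$K^p_b$. The claim then follows from duality and the M.~Riesz theorem.

Fix $z\in\D$ and write $\delta=1-|z|$ and $\rho(w)=\rho_z(w)=|1-\bar zw|$. Since
$g_z$ is invertible in $H^\infty$, the substitution $h=g_z\phi$ gives
\[ \N_b(g_z)^q=\inf_{\phi\in H^q}\int_\T V_\phi\,\rho^{-\gamma}\,d\sigma,\qquad
V_\phi=|1-b\phi|^q+(1-|b|^2)|\phi|^q. \]
At each point one of $|1-b\phi|$ and $|\phi|$ is at least $1/2$, so
\begin{equation}\label{E:Vlow}
1-|b|^2\le2^qV_\phi\quad\text{on }\T.
\end{equation}
The first assertion of Theorem \ref{T:A} is a consequence of the following.

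\begin{prop}\label{P:ext}
Every $\phi\in H^q$ satisfies
$\int V_\phi\rho^{-\gamma}d\sigma\gtrsim\Phi_\gamma(z)$. There is $\phi$ with
$\|\phi\|_\infty\lesssim1$ and
$\int V_\phi\rho^{-\gamma}d\sigma\lesssim\Phi_\gamma(z)$.
\end{prop}

\subsection{Some elementary estimates and two lemmas.}

For a Borel set $A\subset\cD$, let $b_A$ be the divisor of $b$ whose measure is
$M|_A$. For $\lambda,w\in\D$ we have
\begin{equation}\label{E:diff}
|1-\conj{b(\lambda)}b(w)|\le2|1-\bar\lambda w|
\int\frac{dM(a)}{|1-\bar a\lambda||1-\bar aw|},
\end{equation}
and radial limits extend this to almost every $w\in\T$. To see it, note that
for one Blaschke factor the left side equals
$(1-|a|^2)|1-\bar\lambda w|/(|1-\bar a\lambda||1-\bar aw|)$. For the zero-free
factor use $|1-e^{-x}|\le|x|$, $\Re x\ge0$. The factors are combined by
$|1-\prod x_j|\le\sum|1-x_j|$, $|x_j|\le1$. Taking $w=\lambda$, and using
$1-x\le e^{-x}$ in the opposite direction, we get
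\begin{equation}\label{E:mod}
1-e^{-Y}\le1-|b(\lambda)|^2\le2Y,\qquad Y=(1-|\lambda|^2)I_2(\lambda).
\end{equation}
If $P_\lambda$ is the Poisson kernel, then expanding the square and using
subharmonicity gives
\begin{equation}\label{E:Pois}
\int_\T|1-\conj{b(\lambda)}b|^2P_\lambda\,d\sigma\le1-|b(\lambda)|^2,\qquad
\int_\T(1-|b|^2)P_\lambda\,d\sigma\le1-|b(\lambda)|^2.
\end{equation}

On $\cD$ we have $\delta\le\rho\le2$ and
$|\rho(a)-\rho(w)|\le|a-w|\le|1-\bar aw|$. Put
$B_t=\{a\in\cD:\rho(a)\le t\}$, so that $\sigma(B_t\cap\T)\lesssim t$. Let
$z_t=z$ for $t\le\delta$, $z_t=(1-t)z/|z|$ for $\delta<t<1$, and $z_t=0$ for
$t\ge1$. For $\delta\le t\le4$ we have $1-|z_t|\asymp t$ and
$|1-\conj{z_t}w|\asymp t+\rho(w)$. By \eqref{E:mod}, for such $t$,
\begin{equation}\label{E:U}
P_{z_t}\asymp\frac t{(t+\rho)^2},\qquad
1-|b(z_t)|^2\asymp\min\{1,U(t)\},\qquad U(t):=\int\frac{t\,dM}{(t+\rho)^2}.
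\end{equation}
For $0<\gamma<2$ it follows that
\begin{equation}\label{E:PhiU}
\Phi_\gamma(z)\asymp\int_\delta^4\min\{1,U(t)\}\,\frac{dt}{t^\gamma}.
\end{equation}
Indeed, $U(t)\asymp M(\cD)$ for $1/2\le t\le4$. If $|z|\ge1/2$ we substitute
$t=1-r|z|$, and otherwise both sides are comparable to $\min\{1,M(\cD)\}$. We
also note that, for $0<\gamma<2$,
\begin{equation}\label{E:beta}
\int_\delta^4\frac{t^{1-\gamma}}{(t+\rho)^2}\,dt\asymp\rho^{-\gamma}.
\end{equation}

The next two lemmas are proved at the end of the section.

\begin{lem}\label{L:Jensen}
For $\phi\in H^q$ and $\lambda\in\D$,
\[ 1-|b(\lambda)|^2\lesssim\int_\T\log(1+V_\phi)P_\lambda\,d\sigma. \]
If $b$ is inner, $n\ge1$ is an integer and $\phi\in H^n$, then
$1-|b(0)|\le2\int|1-b\phi|^n\,d\sigma$.
\end{lem}

\begin{lem}\label{L:local}
Let $\delta\le t\le4$ and let $N\ge1$ be an integer. There are a divisor $b_1$
of $b$ and a function $v\in1+b_1H^\infty$ such that
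\[ \min\{t,M(B_t)\}\lesssim1-|b_1(0)|^2,\qquad
|v|\lesssim\Big(\frac t{t+\rho}\Big)^N\ \text{on }\T. \]
Moreover, every $\phi\in H^q$ satisfies
\begin{equation}\label{E:local}
\min\{t,M(B_t)\}\lesssim\int_\T V_\phi\,\Big(\frac t{t+\rho}\Big)^N d\sigma.
\end{equation}
\end{lem}

\subsection{The lower bound.}

Let $\phi\in H^q$, $V=V_\phi$, and let $K$ be any number larger than
$\int V\rho^{-\gamma}d\sigma$. If $\gamma<2$, Lemma \ref{L:Jensen} and
\eqref{E:U} give $\min\{1,U(t)\}\lesssim\int Vt(t+\rho)^{-2}d\sigma$.
Integrating against $t^{-\gamma}dt$ and using \eqref{E:PhiU} and
\eqref{E:beta}, we obtain $\Phi_\gamma(z)\lesssim K$.

Let $\gamma\ge2$ and $\gamma'=\gamma/(\gamma-1)$. Since
$\log(1+V)\le\gamma V^{1/\gamma}$ and $\rho P_{z_t}\lesssim t/(t+\rho)$, Lemma
\ref{L:Jensen} and H\"older's inequality show that for $\delta\le t\le4$,
\[ \min\{1,U(t)\}\lesssim K^{1/\gamma}
\Big(\int_\T\Big(\frac t{t+\rho}\Big)^{\gamma'}d\sigma\Big)^{1/\gamma'}
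\lesssim(Kt^{\gamma-1})^{1/\gamma}. \]
Hence there is $\epsilon=\epsilon(s,q)>0$ such that, with
$\tau=\epsilon K^{-1/(\gamma-1)}$ and $\tau_0=\min\{\tau,4\}$, we have
$U(t)\le1/4$ for $\delta\le t\le\tau_0$. If $\tau\le\delta$, then
$\Phi_\gamma(z)\le\delta^{1-\gamma}\lesssim K$ and we are done.

Suppose $\tau>\delta$. For $\delta\le t\le\tau_0$ we have
$M(B_t)\le4tU(t)\le t$, so the minimum in \eqref{E:local} is $M(B_t)$. Fix
$N>\gamma$ and integrate \eqref{E:local} against $t^{-\gamma-1}dt$ to get
\[ \int_\delta^{\tau_0}M(B_t)\,t^{-\gamma-1}\,dt\lesssim K. \]
A point $a\in B_{\tau/2}$ lies in $B_t$ for all $t$ in
$[\rho(a),2\rho(a)]\subset[\delta,\tau_0]$. Therefore
$\int_{B_{\tau/2}}\rho^{-\gamma}dM\lesssim K$. The complement of $B_{\tau/2}$ is
empty if $\tau\ge4$. Otherwise the integral of $\rho^{-2}dM$ over it is at most
$9U(\tau)/\tau\lesssim1/\tau$. Altogether,
\[ I_\gamma(z)\lesssim K+\tau^{1-\gamma}\lesssim K,\qquad
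I_2(z)\lesssim\tau^{\gamma-2}K+\tau^{-1}\lesssim K^{1/(\gamma-1)}, \]
and again $\Phi_\gamma(z)\lesssim K$.

\subsection{The upper bound for $\gamma\ge2$.}

The choice $\phi=0$ gives $\int\rho^{-\gamma}d\sigma\lesssim\delta^{1-\gamma}$.
For the other term of the minimum, define $\phi$ by
$1-b\phi=(1-\conj{b(z)}b)^n$, where $n=\lceil\gamma\rceil$. Then
$\|\phi\|_\infty\le2^n$ and
$V_\phi\lesssim|1-\conj{b(z)}b|^\gamma+(1-|b|^2)$. As
$(1-|b|^2)\,d\sigma\le2\,dM$, it remains to prove
\begin{equation}\label{E:kernelLp}
\int_\T|1-\conj{b(z)}b|^\gamma\rho^{-\gamma}\,d\sigma
\lesssim I_\gamma(z)+I_2(z)^{\gamma-1}.
\end{equation}
For $\gamma=2$ this follows from \eqref{E:Pois} and \eqref{E:mod}.

Let $\gamma>2$ and $t>0$, and factor $b=b_1b_2$ with $b_1=b_{B_{2t}}$. If
$w\in B_t$ and $a\notin B_{2t}$, then $|1-\bar aw|\ge\rho(a)/2$. So
\eqref{E:diff} gives $|1-\conj{b_2(z)}b_2|\le4tI_2(z)$ on $B_t\cap\T$. Applying
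the case $\gamma=2$ to $b_1$, we find
\[ \int_{B_t\cap\T}|1-\conj{b(z)}b|^\gamma d\sigma\lesssim
t^2\int_{B_{2t}}\rho^{-2}dM+t\min\{1,tI_2(z)\}^\gamma. \]
Integration against $t^{-\gamma-1}dt$ over $(0,\infty)$ yields
\eqref{E:kernelLp}.

\begin{remark}
The left side of \eqref{E:kernelLp} is $\|k^b_z\|_{L^\gamma}^\gamma$. Letting
$z\to1$ radially, we see that $I_\gamma(1)<\infty$ implies $k^b_1\in L^\gamma$
for every $b$ and $\gamma\ge2$. This answers the disk version of a question in
\cite[Section 3]{BFM}.
\end{remark}

\subsection{The upper bound for $\gamma<2$.}

Put $x=1-\bar zw$ and $\chi_t(w)=6t^2x^2/(t+x)^4$. Since $\Re x>0$,
\[ \int_0^\infty\chi_t\,\frac{dt}t=1,\qquad
|\chi_t|\le\frac{24t^2\rho^2}{(t+\rho)^4},\qquad
\int_0^\infty|\chi_t|\,\frac{dt}t\le4. \]
Define $\phi=\int_0^\infty\chi_t\,\conj{b(z_t)}\,(2-\conj{b(z_t)}b)\,dt/t$. Then
$\|\phi\|_\infty\le12$ and
$1-b\phi=\int_0^\infty\chi_t(1-\conj{b(z_t)}b)^2\,dt/t$. Consequently
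\[ V_\phi\,\rho^{-\gamma}\lesssim\int_0^\infty
\big(|1-\conj{b(z_t)}b|^2+1-|b|^2\big)\frac{t\,dt}{(t+\rho)^{2+\gamma}}. \]
Up to a constant, the weight $t(t+\rho)^{-2-\gamma}$ is at most
$\delta^{-\gamma}P_{z_t}$ for $t<\delta$, at most $t^{-\gamma}P_{z_t}$ for
$\delta\le t\le4$, and at most $t^{-1-\gamma}P_{z_t}$ for $t>4$. By
\eqref{E:Pois} and \eqref{E:U},
\[ \int_\T V_\phi\rho^{-\gamma}d\sigma\lesssim
\delta^{1-\gamma}\min\{1,U(\delta)\}
+\int_\delta^4\min\{1,U(t)\}\frac{dt}{t^\gamma}+\min\{1,U(4)\}. \]
Since $U(t)\asymp U(t')$ when $t\asymp t'$, the middle term dominates the other
two. In view of \eqref{E:PhiU}, Proposition \ref{P:ext} is proved.

\subsection{Ordinary derivatives.}\label{S:ordinary}

Let $D^m_zf=f^{(m)}(z)$, and let $S^*$ be the backward shift, which has norm at
most $2$ on $X$ and on $K^1_b$. Choose real polynomials with
$1=x^mp_1(x)+(1-x)^{m+1}p_2(x)$. Put $x=\bar zw$ and multiply by
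$(1-x)^{-m-1}$. This gives the first of the identities
\begin{gather*}
R^m_z=\frac{z^m}{m!}D^m_z\,p_1(zS^*)+D^0_0\,p_2(zS^*),\\
D^m_z=m!\,R^m_zS^{*m},\qquad D^0_0=R^m_z(I-zS^*)^{m+1},
\end{gather*}
and the other two are immediate. Hence
$\|R^m_z\|\asymp\|D^m_z\|+\|D^0_0\|$. On $\hb$ we have
$\|D^0_0\|^2=1-|b(0)|^2$, and \eqref{E:main} follows. The operators in these
identities depend continuously in norm on $z\in\cD$. So boundedness, pointwise
convergence and norm convergence along $E$ hold for $R^m_z$ exactly when they
hold for $D^m_z$. This justifies the last sentences of Theorems \ref{T:B} and
\ref{T:C}.

\subsection{Proofs of the auxiliary lemmas.}

\begin{proof}[Proof of Lemma \ref{L:Jensen}]
Let $u=1-b\phi$, $V=V_\phi$ and $n=\lceil q\rceil$. Then
\[ 1-u^n=b\psi,\qquad \psi=\phi\,(1+u+\dots+u^{n-1})\in H^{q/n}. \]
We claim that on $\T$ both $\log(1+|u|^n)$ and $\log|\psi|$ are at most
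$C\log(1+V)$. For the first, $1+|u|^n\le(1+V)^{n/q}$. Where $|b|\ge1/2$, we have
\[ \log|\psi|\le\log(1+|u|^n)+2(1-|b|^2), \]
and $1-|b|^2\le\min\{1,2^qV\}\lesssim\log(1+V)$ by \eqref{E:Vlow}. Where
$|b|<1/2$, we have $V\gtrsim1$ and $|\phi|^q\le2V$, so that
$|\psi|\lesssim(1+V)^{n/q}$. This proves the claim.

Put $T=C\int\log(1+V)P_\lambda\,d\sigma$. Jensen's inequality for Hardy
functions, together with the convexity of $y\mapsto\log(1+e^{ny})$, gives
$|\psi(\lambda)|\le e^T$ and $1+|u(\lambda)|^n\le e^T$. Thus
\[ 2-e^T\le|1-u(\lambda)^n|\le|b(\lambda)|\,e^T, \]
and $1-|b(\lambda)|\le2-2e^{-T}\le2T$.

If $b$ is inner, then $|\psi|\le1+|u|^n$ on $\T$ for any $n$. The last step then
applies with $\lambda=0$ and $T=\int|u|^nd\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:local}]
Each zero $a\in B_t$ has $1-|a|^2\le2\rho(a)\le2t$. Collect such zeros one at a
time, and then a fraction of $\mu|_{B_t}$, stopping if the mass reaches $t$.
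This produces a divisor $b_1$ whose measure $M_1$ is carried by $B_t$, with
\[ \min\{t,M(B_t)\}\le M_1(\cD)\le3t\le12. \]
By \eqref{E:mod}, $M_1(\cD)\lesssim1-|b_1(0)|^2$. Put
$v=(1-\conj{b_1(0)}b_1)^N=1-b_1\phi_1$, so that $|v|,|\phi_1|\le2^N$. Where
$\rho\ge2t$, \eqref{E:diff} gives $|1-\conj{b_1(0)}b_1|\le12t/\rho$. This proves
the bound for $v$.

Now let $\phi\in H^q$ and write $b=b_1b_2$. Then
\begin{equation}\label{E:product}
(1-b\phi)v=1-b_1\tilde\phi,\qquad\tilde\phi=\phi_1+vb_2\phi.
\end{equation}
Almost everywhere on $\T\setminus B_t$ we have $|b_1|=1$. On $\T\cap B_t$, by
\eqref{E:Vlow},
\[ (1-|b_1|^2)|\tilde\phi|^q\lesssim(1-|b|^2)(1+|\phi|^q)\lesssim V_\phi. \]
Hence
$|1-b_1\tilde\phi|^q+(1-|b_1|^2)|\tilde\phi|^q\lesssim V_\phi\,(t/(t+\rho))^N$
on $\T$. Lemma \ref{L:Jensen}, applied to $b_1$, $\tilde\phi$ and $\lambda=0$,
gives \eqref{E:local}.
\end{proof}

\section{Proof of Theorem B}

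\subsection{Boundedness.}

By Theorem \ref{T:A}, the equivalence $(i)\Leftrightarrow(iii)$ is contained in
the following lemma.

\begin{lem}\label{L:compare}
Let $\gamma\ge1$. Then $\Phi_\gamma\lesssim I_\gamma+I_\gamma^\gamma$ in $\D$.
Conversely, for each $K>0$ there are $\delta_0,C>0$, depending only on $K$ and
$\gamma$, such that $I_\gamma(z)\le C\Phi_\gamma(z)$ whenever
$\Phi_\gamma(z)\le K$ and $1-|z|<\delta_0$.
\end{lem}

\begin{proof}
For $\gamma\ge2$, use $I_2\le2^{\gamma-2}I_\gamma$ and choose $\delta_0$ with
$\delta_0^{1-\gamma}>K$. Let $1\le\gamma<2$. By \eqref{E:beta},
$I_\gamma(z)\asymp\int_\delta^4U(t)t^{-\gamma}dt$, so \eqref{E:PhiU} gives the
first claim. For the second, it suffices to bound $U$ on $[\delta,4]$ in terms
of $K$. Suppose $U(t_0)=A>1$ with $t_0\in[\delta,4]$. As $U(t)/t$ decreases and
$tU(t)$ increases, $U\ge1$ on $[t_0/A,At_0]$. Since $\gamma\ge1$,
\eqref{E:PhiU} gives $\min\{\log A,\log(4/\delta)\}\lesssim K$. For small
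$\delta$ this bounds $A$.
\end{proof}

\subsection{Existence of limits.}\label{S:weak}

The implication $(ii)\Rightarrow(i)$ follows from the Banach-Steinhaus theorem,
applied along sequences in $E$ tending to $1$. Our proof of
$(i)\Rightarrow(ii)$ works for all $s>-1$. Fix an integer $n>\alpha$. We have
\[ (1-w)^ng_z=(1-\bar zw)^{n-\alpha}+\big((1-w)^n-(1-\bar zw)^n\big)g_z. \]
The first term converges uniformly as $z\to1$. By \eqref{E:Nprop} and $(i)$, the
second has $\N_b$-seminorm $O(|1-z|)$ along $E$. Thus
\[ R^s_z(I-S^*)^nf=\int_\T f\,\conj{(1-w)^ng_z}\,d\sigma \]
converges along $E$ for every $f\in X$. The operator $S^*$ is power bounded on
the reflexive space $X$ and has no non-zero fixed vector. By the mean ergodic
theorem $I-S^*$ has dense range, and then so does $(I-S^*)^n$. Together with
$(i)$, this proves $(ii)$.

\subsection{Norm convergence.}

Norm convergence and \eqref{E:UI} each imply the conditions $(i)$--$(iii)$, so
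we assume these. By Fatou's lemma $I_\gamma(1)\le\liminf_EI_\gamma(z)<\infty$,
and in particular $M(\{1\})=0$. Let $A_\epsilon=\{a\in\cD:|1-a|<\epsilon\}$.
Outside $A_\epsilon$ the integrand of $I_\gamma(z)$ converges uniformly.
Therefore \eqref{E:UI} is equivalent to
\begin{equation}\label{E:tight}
\lim_{\epsilon\to0}\ \limsup\nolimits_E\int_{A_\epsilon}\rho_z^{-\gamma}\,dM=0.
\end{equation}
Norm convergence means that $g_z$ is Cauchy for $\N_b$ along $E$. We write
$b=b_1b_2$ with $b_1=b_{A_\epsilon}$.

Suppose that $g_z$ is Cauchy. Given $\eta>0$, fix $z_0\in E$ with
$\limsup_E\N_b(g_z-g_{z_0})<\eta$. By \eqref{E:Nprop},
\[ \limsup\nolimits_E\N_{b_1}(g_z)\le\N_{b_1}(g_{z_0})+\eta. \]
Since $M(A_\epsilon)\to0$, Theorem \ref{T:A} and Lemma \ref{L:compare} show that
$\N_{b_1}(g_{z_0})\to0$ as $\epsilon\to0$. Hence
$\limsup_E\N_{b_1}(g_z)\to0$. The constants in Theorem \ref{T:A} and Lemma
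\ref{L:compare} do not depend on the symbol, so \eqref{E:tight} follows.

Conversely, assume \eqref{E:tight} and let $\eta>0$. By Proposition \ref{P:ext}
and Lemma \ref{L:compare}, we can fix $\epsilon$ with the following property.
For each $z\in E$ close to $1$ there is $\phi_1$ with
$\|\phi_1\|_\infty\lesssim1$ and $\int V_1\rho^{-\gamma}d\sigma\le\eta$. Here
$V_j$ denotes the function $V_{\phi_j}$ formed with the symbol $b_j$.

Fix an integer $n>\gamma$ and define $\phi_2$ by
$1-b_2\phi_2=(1-\conj{b_2(z)}b_2)^n$. Let $|1-z|<\epsilon/4$. On
$A_{\epsilon/2}\cap\T$ we have $|b_2|=1$ and, by \eqref{E:diff},
$|1-\conj{b_2(z)}b_2|\le C_\epsilon\rho$. On the rest of $\T$ we have
$\rho\ge\epsilon/4$. So $V_2\le C_\epsilon\rho^\gamma$ on $\T$. For
$\phi=\phi_1\phi_2$, the boundedness of $\phi_1,\phi_2$ and \eqref{E:Vlow} give
$V_\phi\lesssim V_1+V_2$, with a constant independent of $\epsilon$.

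For $0<t<1$ put $\kappa=(x/(t+x))^n$, where $x=1-\bar zw$. Then
$|1-\kappa|\lesssim t/(t+\rho)$. Taking $h=(1-\kappa)g_z\phi$ in the definition
of $\N_b$, we obtain
\[ \N_b\big((1-\kappa)g_z\big)^q\le
\int_\T|1-\kappa|^qV_\phi\rho^{-\gamma}d\sigma
\lesssim\eta+C_\epsilon\,t\log(2/t). \]
For fixed $t$, the remaining part $\kappa g_z=x^{n-\alpha}(t+x)^{-n}$ converges
uniformly as $z\to1$. Letting first $t\to0$ and then $\eta\to0$, we conclude
that $g_z$ is Cauchy. \qed

\section{Proof of Theorem C}

We may assume that $b$ is not constant. Two classical results will be used.
\begin{itemize}
\item (Aleksandrov; see \cite[Chapter 5]{CR}.) $K^2_b$ is dense in $K^1_b$.
\item (Carleson; see \cite[Theorem VIII.5.1]{Ga}.) There are $\epsilon_0>0$ and
a smooth $\psi:\D\to[0,1]$ such that $\psi=1$ where $|b|\ge1/2$, $\psi=0$ where
$|b|<\epsilon_0$, and $|\dbar\psi|\,dA$ is a Carleson measure.
\end{itemize}
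The implication $(ii)\Rightarrow(i)$ is again the Banach-Steinhaus theorem. If
$(i)$ holds, the functionals are also bounded along $E$ on $K^2_b$. They
converge there by Section \ref{S:weak}, and $(ii)$ follows by density. It
remains to compare $(i)$ with $(iii)$. We do this for a fixed $z$, with
constants which may depend on $b$ and $s$ but not on $z$.

\subsection{Necessity of the exponential condition.}

Suppose $\|R^s_z\|_{(K^1_b)^*}\le K$. By the Hahn-Banach theorem,
$R^s_zf=\int f\conj\Psi\,d\sigma$ on $K^1_b$ for some $\Psi$ with
$\|\Psi\|_\infty\le K$. Let $F$ be the Riesz projection of $\Psi$. Then
$g_z-F\perp K^2_b$, and $\|F\|_n\le CnK$ for all $n\ge2$. Hence
$F/g_z=1-b\phi$, where $\phi$ belongs to every $H^n$.

Take $b_1$ and $v$ from Lemma \ref{L:local}, with $N=\lceil\alpha\rceil$. Then
$b_1$ is inner and $|(1-b\phi)v|\lesssim t^\alpha|F|$ on $\T$. By
\eqref{E:product} and the second part of Lemma \ref{L:Jensen},
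\[ \min\{t,M(B_t)\}\le C\,(C_1Knt^\alpha)^n,\qquad \delta\le t\le4,\ n\ge2, \]
where $C$ and $C_1$ do not depend on $n$. For small $t$ choose
$n=\lfloor(eC_1Kt^\alpha)^{-1}\rfloor$. The right side is then at most
$C'\exp(-c_1t^{-\alpha})$, which is less than $t$ for small $t$. Also $B_t$ is
empty for $t<\delta$. Thus
\[ M(B_t)\le C'\exp(-c_1t^{-\alpha}),\qquad 0<t\le t_0, \]
with $c_1,t_0>0$ depending only on $K$ and $s$. This bounds
$\int\exp(\tfrac12c_1\rho^{-\alpha})\,dM$ independently of $z$.

\subsection{Sufficiency of the exponential condition.}

Suppose $\int\exp(c\rho^{-\alpha})\,dM\le K$. Constants may now also depend on
$c$ and $K$. We approximate $g_z$ on the level set
$\Lambda=\{w\in\D:|b(w)|\le1/2\}$ by logarithms of Herglotz integrals, in the
spirit of the Coifman-Rochberg construction of BMO functions \cite{CoR}.

Write $g_z=\frac2c\sum_{j=0}^3i^j\omega_j$, where
$\omega_j=\frac c2\max\{0,\Re(i^{-j}g_z)\}$, and let $\omega$ be one of the
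$\omega_j$. Then $0\le\omega\le\frac c2\rho^{-\alpha}$ and
\begin{equation}\label{E:Lip}
\min\{1,|\omega(a)-\omega(w)|\}\lesssim|1-\bar aw|\,\rho(a)^{-\alpha-1},
\qquad a,w\in\cD.
\end{equation}
Indeed, this is trivial if $|a-w|>\rho(a)/2$. Otherwise
$|g_z'|\lesssim\rho(a)^{-\alpha-1}$ on the segment $[a,w]$. Define
\[ H_\omega(w)=\int\frac{1+\bar aw}{1-\bar aw}\,e^{\omega(a)}\,dM(a), \]
and let $H_0$ be the same integral without the factor $e^{\omega(a)}$. Both
functions have positive real part. Since $\omega\ge0$,
\[ |e^{\omega(a)-\omega(w)}-1|\le
e^{\omega(a)}\min\{1,|\omega(a)-\omega(w)|\}. \]
So \eqref{E:Lip} gives, for all $w\in\D$,
\begin{equation}\label{E:close}
|e^{-\omega(w)}H_\omega(w)-H_0(w)|\lesssim
\int e^\omega\rho^{-\alpha-1}\,dM\lesssim1.
\end{equation}

Next we bound both terms on the left from below for $w\in\Lambda$. Put
$Q(a)=(1-|w|^2)/|1-\bar aw|^2$, which is at most
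$\Re\frac{1+\bar aw}{1-\bar aw}$. By \eqref{E:mod},
$\Re H_0(w)\ge\int Q\,dM\ge3/8$. On the set
$A=\{a:\omega(a)<\omega(w)-1\}$, \eqref{E:Lip} gives
$|1-\bar aw|\gtrsim\rho(a)^{\alpha+1}$. Hence $\int_AQ\,dM\le C_2(1-|w|)$. If
$C_2(1-|w|)\le3/16$, then $\Re H_\omega(w)\ge\frac3{16}e^{\omega(w)-1}$.
Otherwise $\rho(w)\ge1-|w|\gtrsim1$, so that $\omega(w)\lesssim1$ and
$\Re H_\omega(w)\ge3/8\gtrsim e^{\omega(w)}$. In both cases
$e^{-\omega(w)}|H_\omega(w)|\gtrsim1$. Combining this with \eqref{E:close}, we
get $|H_\omega|\asymp e^\omega|H_0|$ on $\Lambda$.

The function $F_\omega=\log H_\omega-\log H_0$ therefore satisfies
$|F_\omega-\omega|\lesssim1$ on $\Lambda$. Also $|\Im F_\omega|<\pi$ in $\D$, so
$F_\omega\in H^2$, and $|F_\omega(0)|\lesssim1$. For $f\in K^2_b$,
\[ \Big|\int_\T f\,\conj{F_\omega}\,d\sigma\Big|
=\Big|f(0)F_\omega(0)-2i\int_\T f\,\Im F_\omega\,d\sigma\Big|
\lesssim\|f\|_1. \]

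It remains to treat $G=g_z-\frac2c\sum_ji^jF_{\omega_j}$, which lies in $H^2$
and satisfies $|G|\lesssim1$ on $\Lambda$. On $\T$ we have $\bar f=\bar b\,wk$
with $k\in H^2$ and $|k|=|f|$. The function $\psi/b$ is smooth and bounded in
$\D$, with radial limits $\bar b$ almost everywhere. Stokes' formula on the
disks $|w|<r$, with $r\to1$, gives
\[ \int_\T G\bar f\,d\sigma=\frac1{2\pi i}\int_\T Gk\,\bar b\,dw
=\frac1\pi\int_\D Gk\,\frac{\dbar\psi}b\,dA. \]
The last integrand vanishes unless $\epsilon_0\le|b|\le1/2$. By the Carleson
embedding theorem, the integral is $O(\|k\|_1)=O(\|f\|_1)$. Thus
$|R^s_zf|\lesssim\|f\|_1$ on $K^2_b$, and by density on $K^1_b$. \qed

\section{Proof of Theorems D and E}

\begin{proof}[Proof of Theorem \ref{T:D}]
The second assertion follows from the first and Theorem \ref{T:B}. Either
condition in the first assertion implies $|b(z)|\to1$ along $E$; for
\eqref{E:UI} this follows from \eqref{E:mod}. So we consider only $z$ with
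$|b(z)|\ge1/2$. Then $\rho(a)/2\le|z-a|\le\rho(a)$ for each zero $a$ of $b$.

If $b_1$ is a divisor with measure $M_1$, then for $j\ge1$
\[ (\log b_1)^{(j)}(z)=\int L_j(z,a)\,dM_1(a). \]
Here $L_j(z,a)=-2\,j!\,a\,(a-z)^{-j-1}$ for $a\in\T$, while for a zero $a$,
\[ L_j(z,a)=(-1)^{j-1}(j-1)!\,
\frac{1+\xi+\dots+\xi^{j-1}}{(z-a)^j(1-\bar az)},\qquad
\xi=\frac{\bar a(a-z)}{1-\bar az}=1-\frac{1-|a|^2}{1-\bar az}. \]
Since $|\xi|\le1$, we have $|L_j|\lesssim\rho^{-j-1}$. Also
$|L_1|\ge\rho^{-2}$.

Assume \eqref{E:UI} with $\gamma=\ell+1$. Then $M(\{1\})=0$ and
$\limsup_EI_2<\infty$. By \eqref{E:diff} and the Cauchy-Schwarz inequality,
\[ |1-\conj{b_1(z)}b_1(z')|\le2|1-\bar zz'|\sqrt{I_2(z)I_2(z')}\to0 \]
as $z,z'\to1$ in $E$. So $b_1$ has a unimodular limit. By Scheff\'e's lemma,
$\rho_z^{-\ell-1}$ converges in $L^1(M)$. For $j\le\ell$, the functions
$L_j(z,\cdot)$ converge $M$-almost everywhere and are dominated by
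$C\rho_z^{-\ell-1}$, so they too converge in $L^1(M)$. Since $M_1\le M$, the
derivatives $(\log b_1)^{(j)}$ converge, and $b_1$ is $\ell$-regular.

Conversely, suppose that all divisors are $\ell$-regular, and let $z_n\to1$ in
$E$. Testing with $b_A$, we see that $\int_AL_j(z_n,a)\,dM(a)$ converges for
every Borel set $A$ and $1\le j\le\ell$. By the Nikodym and Vitali-Hahn-Saks
theorems \cite{DS}, a sequence in $L^1(M)$ whose integrals over every Borel set
converge is bounded and uniformly integrable. The case $j=1$ gives
$\sup_nI_2(z_n)<\infty$. Hence $M(\{1\})=0$, and at each zero $a$,
\[ |1-\xi|=\frac{1-|a|^2}{\rho_{z_n}(a)}\le C\rho_{z_n}(a). \]
So $|1+\xi+\dots+\xi^{\ell-1}|\ge1/2$ whenever $\rho_{z_n}(a)$ is below a fixed
threshold. It follows that
$\rho_{z_n}^{-\ell-1}\lesssim1+|L_\ell(z_n,\cdot)|$ holds $M$-almost everywhere.
These functions are therefore uniformly integrable, and Vitali's convergence
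theorem gives $I_{\ell+1}(z_n)\to I_{\ell+1}(1)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:E}]
By the hypothesis we can choose $z_n=(1-\delta_n)e^{ix_n}\in E$, $n\ge1$, such
that, with $\ell_n=|x_n|/8$,
\[ 0<|x_{n+1}|\le|x_n|/4<1/4,\qquad\delta_n\le4^{-n}\ell_n. \]
The disks $\Delta_n=\{|z-e^{ix_n}|<2\ell_n\}$ are pairwise disjoint. Fix a smooth
$\beta\ge0$ supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Put
\[ d\mu_n(e^{ix})=\beta\Big(\frac{x-x_n}{\ell_n}\Big)\frac{dx}{2\pi},\qquad
J_n(z)=\int_\T\frac{d\mu_n(\zeta)}{|\zeta-z|^2},\qquad s_n=\sup_EJ_n. \]
The support of $\mu_n$ does not meet $\conj E$, so $s_n<\infty$. Also
$s_n\ge J_n(z_n)\gtrsim1/\delta_n$, whence $1/(s_n\ell_n)\lesssim4^{-n}$. Let
$H_n$ be the Herglotz integral of $\mu_n$. The bound
$|\hat\mu_n(j)|\lesssim\ell_n(1+|j|\ell_n)^{-3}$ shows that
$\|H_n\|_{C^1(\cD)}\lesssim1/\ell_n$. Therefore
\[ b=\exp\Big(-\sum_n\frac{H_n}{s_n}\Big),\qquad
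b^*=\exp\Big(-\sum_n\frac{2^nH_n}{s_n}\Big) \]
are outer functions in $C^1(\cD)$, bounded away from zero. Since
$\Re H_n(1)=0$ for all $n$, we have $(i)$.

Outside $\Delta_n$ we have $J_n\lesssim1/\ell_n$, so that
$J_n/s_n\lesssim4^{-n}$. On $E$ we have $J_n/s_n\le1$. Hence the potential
$I_2=\sum_nJ_n/s_n$ of $b$ is bounded on $E$, and by \eqref{E:mod} so are the
kernels $k^b_z$. Choose $z_n'\in E$ with $J_n(z_n')\ge s_n/2$. For large $n$ we
must have $z_n'\in\Delta_n$, so $z_n'\to1$. These points show that
\eqref{E:tight} fails for $b$ with $\gamma=2$, and that the potential $I_2$ of
$b^*$ is at least $2^{n-1}$ at $z_n'$. Theorem \ref{T:B} now gives $(ii)$.

By Theorem \ref{T:D}, some divisor $b_1$ of $b$ is not $1$-regular along $E$.
As in the preceding proof, the boundedness of $I_2$ gives $b_1$ a unimodular
limit. So $b_1'$ has no finite limit along $E$, and being bounded by $CI_2$, it
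has no limit at all. The same is then true of the derivative of
$\tilde b=bb_1$.

Finally, take $q=2$. Using \eqref{E:N2} for the lower bound and $h=g/b$ for the
upper bound, we have
\[ \int_\T(1-|b|^2)|g|^2d\sigma\le\N_b(g)^2\le
\|1/b\|_\infty^2\int_\T(1-|b|^2)|g|^2d\sigma,\qquad g\in H^2, \]
and likewise for $\tilde b$. Since $|b|^2\le|\tilde b|\le|b|$, we have
$1-|\tilde b|^2\asymp1-|b|^2$. By \eqref{E:N2}, the positive operators
$I-T_bT_b^*$ and $I-T_{\tilde b}T_{\tilde b}^*$ are comparable. By Douglas's
lemma their square roots have the same range, with equivalent range norms.
These ranges are $\hb$ and $\mathcal H(\tilde b)$, which proves $(iii)$.
\end{proof}

\end{document}
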